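\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\K}{{\mathbb K}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Soc}{Soc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Calabi-Yau threefolds in $\p^7$, Gorenstein rings, and plane conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schenck, Stillman and Yuan showed that Gorenstein rings of codimension four
and regularity four have exactly 16 betti tables, and that exactly 8 of them
belong to smooth threefolds in $\p^7$. We give a short proof. Apart from the
complete intersection, such a ring has the same linear strand as a linear
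system of plane conics, and conics have 15 possible linear strands. Two
elementary lemmas on prime ideals and a degree count then exclude 8 tables
for smooth threefolds.
\end{abstract}
\maketitle

\section{Introduction}
In 2016, Coughlan-Go\l\c{e}biowski-Kapustka-Kapustka \cite{cgkk} collected
eleven families of arithmetically Gorenstein Calabi-Yau threefolds in $\p^7$.
Their coordinate rings have codimension four and regularity four.
Schenck-Stillman-Yuan \cite{SSY} then found all 16 betti tables of Gorenstein
rings with these invariants, and proved that smooth threefolds realize only
the 8 tables of the known families. These results are
Theorems~\ref{sixteen} and~\ref{eight} below.

In \cite{SSY}, candidate tables are eliminated one at a time, using the
theorems of Macaulay, Gotzmann and Kunz along with mapping cones, and the
surviving tables are realized by a computer search. For threefolds, the
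argument uses the classification of low rank syzygies in \cite{ss} and the
structure theorem of Vasconcelos-Villarreal \cite{VV}. The closest later work
is that of Kapustka-Kapustka-Ranestad-Schenck-Stillman-Yuan \cite{QQ}.
Starting from the 16 tables, they classify the ideals generated by the
quadrics of the Artinian rings, and observe that these ideals are saturated
(the complete intersection aside).

We reverse this order. Proposition~\ref{key} proves a weak form of
saturatedness directly, with no knowledge of the tables. We may then restrict
the quadrics to a plane, where the list can be read off. None of the tools
just named is needed. We use only Gorenstein duality, the Koszul complex,
basic facts on depth and unmixedness, the Hilbert-Burch theorem (for all of
these see \cite{E}), and the bound $\deg\ge\operatorname{codim}+1$ for a
nondegenerate irreducible variety. The examples of smooth threefolds are
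quoted from \cite{cgkk}, as they are in \cite{SSY}.

\subsection{Preliminaries}
Let $S$ be a polynomial ring over an algebraically closed field $\K$, of any
characteristic. Ideals are homogeneous, $I_d$ is the vector space of forms of
degree $d$ in $I$, and $I$ is \emph{nondegenerate} if $I_1=0$. Put
$b_{ij}=\dim\Tor_i^S(S/I,\K)_j$. For nondegenerate $I$, the Koszul complex
gives
\begin{equation}\label{koszul}
\Tor_{i+1}^S(S/I,\K)_{i+2}
=\ker\big(\Lambda^iS_1\otimes I_2\longrightarrow\Lambda^{i-1}S_1\otimes S_3\big),
\end{equation}
and this depends only on $I_2$.

\begin{defn}
The \emph{type} of $I$, or of the space of quadrics $I_2$, is
$[abc]=[b_{12}\,b_{23}\,b_{34}]$.
\end{defn}

The notation is from \cite{QQ}. So $a$ counts the quadrics, $b$ their linear
syzygies, and $c$ the linear relations among those syzygies. Reduction modulo
a linear nonzerodivisor on $S/I$ preserves all betti numbers, and hence the
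type. Such a linear form exists if $I$ is saturated.

Now let $S=\K[x,y,z,w]$. For a linear functional $F$ on $S_4$, put
\[
Q_F=\{q\in S_2\mid F(qS_2)=0\}.
\]
The Artin Gorenstein quotients $S/I$ of regularity (that is, socle degree)
four are exactly those given by $I_d=\{f\mid F(fS_{4-d})=0\}$ for some
$F\ne0$; see \cite[\S21.2]{E}. In particular $I_2=Q_F$. If $I$ is
nondegenerate, the Hilbert function is $(1,4,10-a,4,1)$, so the degree is
$20-a$, and
\[
\sum(-1)^ib_{ij}t^j=(1-t)^4\big(1+4t+(10-a)t^2+4t^3+t^4\big)
=1-at^2+(4a-16)t^3+(30-6a)t^4+\cdots.
\]
Since $b_{ij}=b_{4-i,8-j}$, the type determines the betti table, as noted in
\cite{SSY}. With $b_{i,i+j}$ in column $i$ and row $j$, the table is
\begin{equation}\label{shape}
\begin{array}{c|ccccc}
0&1&-&-&-&-\\
1&-&a&b&c&-\\
2&-&s&e&s&-\\
3&-&c&b&a&-\\
4&-&-&-&-&1
\end{array}
\qquad\qquad s=16-4a+b,\quad e=30-6a+2c.
\end{equation}

\section{Gorenstein rings of codimension four}
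A Gorenstein ring has the same betti table as its Artinian reduction, so the
following theorem covers rings of every dimension. Its proof closes this
section.

\begin{thm}[\cite{SSY}]\label{sixteen}
Exactly $16$ betti tables occur for Artin Gorenstein algebras $S/I$ of
codimension four and regularity four with $I$ nondegenerate. They are the
tables \eqref{shape} of the types in Tables~\ref{T1} and~\ref{T2}.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
\text{family in \cite{cgkk}}&1&2&3&4&5,6&7,8&9,10&11\\ \hline
\text{type}&[683]&[550]&[400]&[300]&[320]&[200]&[100]&[000]\\
(s,e)&(0,0)&(1,0)&(0,6)&(4,12)&(6,12)&(8,18)&(12,24)&(16,30)
\end{array}
\]
\caption{Types of smooth threefolds.}\label{T1}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
\text{label in \cite{SSY}}&2.1&2.2&2.3&2.4&2.5&2.6&2.7&2.8\\ \hline
\text{type}&[210]&[310]&[430]&[420]&[331]&[441]&[551]&[562]\\
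(s,e)&(9,18)&(5,12)&(3,6)&(2,6)&(7,14)&(4,8)&(1,2)&(2,4)
\end{array}
\]
\caption{The other eight types.}\label{T2}
\end{table}

\begin{thm}[\cite{SSY}]\label{eight}
The betti table of a smooth irreducible nondegenerate threefold in $\p^7$ is
never one of those in Table~\ref{T2}. In characteristic zero, each of those
in Table~\ref{T1} is attained by such a threefold.
\end{thm}

We need two lemmas, valid in any number of variables. The first tests a Koszul
cycle on general points of the variety, in the spirit of Green's strong
Castelnuovo lemma \cite{G}, \cite{Gh}.

\begin{lem}\label{second}
If $I$ is a nondegenerate prime ideal with $c\ge1$, then $a\ge6$.
\end{lem}

\begin{proof}
Let $C\subseteq U=S_1^*$ be the affine cone defined by $I$. It is irreducible
and spans $U$. For a quadric $q$, write $q(u,v)=q(u+v)-q(u)-q(v)$ for its
polar form. By \eqref{koszul} there is a nonzero alternating bilinear map
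$U\times U\to I_2$, $(u,v)\mapsto q_{u,v}$, with $q_{u,v}(u)=0$ for all $u,v$.
The coefficient of $t$ in $q_{u+tu',v}(u+tu')=0$ gives
$q_{u,v}(u,u')=-q_{u',v}(u)$, which vanishes if $u\in C$.

For $p_1,\dots,p_4\in C$, form the $6\times6$ matrix with entries
\[
q_{p_i,p_j}(p_k,p_l),\qquad i<j,\quad k<l.
\]
We have just seen that an entry is zero unless $\{k,l\}$ is the complement of
$\{i,j\}$. None of the six remaining entries vanishes identically on $C^4$.
Indeed, $C$ contains a basis of $U$, so $q_{p_i,p_j}\ne0$ for suitable
$p_i,p_j$; and a nonzero quadric vanishing on a basis has nonzero polar form
on some pair of basis vectors. As $C^4$ is irreducible, the matrix is
invertible for general $p_1,\dots,p_4$. The six quadrics $q_{p_i,p_j}$ are then
independent.
\end{proof}

The second lemma rests on the familiar link between syzygies of low rank,
minors and Pfaffians; see \cite{vB}, \cite{ss}. We prove what we need of it.

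\begin{lem}\label{first}
If $I$ is a nondegenerate prime ideal with $a\le4$ and $b\ge1$, then $b=2$,
and $I$ contains three independent quadrics which are the $2\times2$ minors of
a $2\times3$ matrix $M$ of linear forms.
\end{lem}

\begin{proof}
Write a nonzero linear syzygy as $\sum_{i=1}^r\ell_iq_i=0$ with $r$ minimal.
Then the $\ell_i$ are independent, and so are the $q_i$. Every nonzero quadric
in $I$ is irreducible, so $r\in\{3,4\}$. Put $\xi=\sum\ell_ie_i\in S^r$. By
exactness of the Koszul complex, the $q_i$ are up to sign the coordinates of
$\xi\wedge\theta$, for some $\theta\in\Lambda^{r-2}S^r$ with linear
coefficients.

Suppose $r=4$, so the coordinates of $\xi\wedge\theta$ are a basis of $I_2$.
At a general point of $V(I)$ we have $\xi\ne0$ and $\xi\wedge\theta=0$, so
$\theta$ is decomposable there. Hence $\Pf(\theta)\in I_2$, which means that
$\Pf(\theta)=\lambda\wedge\xi\wedge\theta$ for some $\lambda\in\K^4$.
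Replacing $\theta$ by $\theta-\lambda\wedge\xi$ preserves $\xi\wedge\theta$
and makes $\Pf(\theta)=0$. The values of $\theta$ now form a linear space of
decomposable bivectors. The corresponding lines in $\p^3$ meet pairwise, so
they are concurrent or coplanar. If they are concurrent, then
$v\wedge\theta=0$ for a constant $v\ne0$, and $v\wedge\xi\wedge\theta=0$ is a
linear dependence among the $q_i$. If they are coplanar, then after a change
of basis $\theta$ involves only $e_1,e_2,e_3$, and one coordinate of
$\xi\wedge\theta$ is $\ell_4\theta_{12}$, which is reducible or zero. Both are
impossible.

So $r=3$, and $J=(q_1,q_2,q_3)$ is the ideal of minors of the matrix $M$ with
rows $\xi$ and $\theta$. Since $q_1,q_2$ are coprime, Hilbert-Burch shows that
$J$ is unmixed of codimension two and degree three, with exactly two
independent linear syzygies. Some minimal prime of $J$ lies in $I$. It is
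nondegenerate, so it has degree at least three, and therefore equals $J$.
Since $J$ is prime, a fourth quadric of $I$ cannot appear in a linear syzygy.
Thus $b=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eight}]
Lemma~\ref{second} excludes $[331]$, $[441]$, $[551]$ and $[562]$.
Lemma~\ref{first} excludes $[210]$, $[310]$ and $[430]$. Type $[420]$ is
excluded in \S\ref{dev}.

For existence, \cite[Table 1]{cgkk} lists smooth nondegenerate arithmetically
Gorenstein Calabi-Yau threefolds in $\p^7_{\mathbb C}$ of each degree from
$14$ to $20$. They have regularity four, so by Theorem~\ref{sixteen} and the
previous paragraph their types lie in Table~\ref{T1}. There the degree $20-a$
determines the type, except in degree $17$. In that degree, family~4 has no
linear syzygies among its quadrics, while the ideal of family~5 contains the
minors of a generic $2\times3$ matrix \cite[\S\S4.4, 4.5]{cgkk}. So both
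$[300]$ and $[320]$ occur. The Lefschetz principle carries these examples to
any $\K$ of characteristic zero.
\end{proof}

We turn to Theorem~\ref{sixteen}. For the rest of this section
$S=\K[x,y,z,w]$. The next proposition is the main step, and its proof combines
two classical devices. One is Cayley-Bacharach duality on the intersection of
three quadrics \cite{EGH}, which Blekherman \cite{Bl} applied to functionals
on real quaternary quartics. The other is to lower the rank of a catalecticant
by subtracting point evaluations.

\begin{prop}\label{key}
Let $F$ be any linear functional on $S_4$ with $\dim Q_F\ge4$. Then either
$Q_F$ is spanned by a regular sequence of four quadrics, or $Q_F=J_2$ for a
saturated ideal $J$ (possibly $J=S$).
\end{prop}

\begin{proof}
Write $Q=Q_F$. We use descending induction on $\dim Q$. The initial case
$Q=S_2$ falls under Case 1.

\smallskip\noindent
\emph{Case 1: $V(Q)\subseteq\p^3$ is finite or empty.}
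Choose a regular sequence $q_1,q_2,q_3\in Q$, put $R=S/(q_1,q_2,q_3)$, and
choose coordinates so that $w$ is a nonzerodivisor on $R$. Each $R_d$ embeds
in the algebra $\cO=R/(w-1)$, and we get a filtration
\[
\K=R_0\subset R_1\subset R_2\subset R_3=R_4=\cO .
\]
Its associated graded ring is $R/wR$, which is Gorenstein with Hilbert
function $(1,3,3,1)$. Let $\tau$ be a functional on $\cO$ whose kernel is the
hyperplane $R_2$. If $f\in R_d\setminus R_{d-1}$, duality in $R/wR$ gives
$g\in R_{3-d}$ with $\tau(fg)\ne0$. So the pairing $\tau(fg)$ on $\cO$ is
perfect, and $R_2^\perp=\K$. Now $F$ descends to $R_4=\cO$, so
$F(f)=\tau(uf)$ for some $u\in\cO$. Therefore
\[
Q=\{q\in S_2\mid uq\in\K\}.
\]
If $uq=0$ for all $q\in Q$, take $J_d=\{f\in S_d\mid uf=0\}$. This ideal is
saturated because $J:w=J$. Otherwise $uq_4=1$ for some $q_4\in Q$. Then $u$
and $q_4$ are units of $\cO$, so $q_1,\dots,q_4$ span $Q$ and form a regular
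sequence.

\smallskip
From now on $V(Q)$ is infinite. Let $C\subseteq\K^4$ be its affine cone. The
symmetric form $F(qq')$ is nondegenerate on $E=S_2/Q$, and evaluation at
$p\in C$ is a functional on $E$. So there is a quadric $k_p$ with
\[
F(k_pq)=q(p)\quad\text{for all }q\in S_2.
\]
In particular $k_p(p')=F(k_pk_{p'})=k_{p'}(p)$ for $p,p'\in C$.

\smallskip\noindent
\emph{Case 2: $k_p(p')\ne0$ for some $p,p'\in C$.}
Let $P=\{p\}$ if we can take $p=p'$, and let $P=\{p,p'\}$ otherwise. Either
way, $g=\sum_{v\in P}k_v$ is nonzero at each point of $P$. Define
\[
F'(f)=F(f)-\sum_{v\in P}\frac{f(v)}{g(v)}.
\]
The functionals $F$ and $F'$ agree on quartics vanishing on $P$, and $Q$
vanishes on $P$. Hence $Q=Q_{F'}\cap I_P$, where $I_P$ is the ideal of the
corresponding points of $\p^3$. Also $F'(gq)=0$ for all $q\in S_2$, so
$g\in Q_{F'}\setminus Q$. Thus $\dim Q_{F'}>\dim Q\ge4$, and by induction
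$Q_{F'}=J'_2$ with $J'$ saturated. Take $J=J'\cap I_P$.

\smallskip\noindent
\emph{Case 3: $k_p(p')=0$ for all $p,p'\in C$.}
The span $L\subseteq E$ of the $k_p$ satisfies $L\subseteq L^\perp$, so
$2\dim L\le\dim E\le6$. But $\dim L$ is the number of conditions that the set
$V(Q)$ imposes on quadrics, and four points not on a line impose four. So
$V(Q)$ is a line, say $x=y=0$. Then $\dim L=3$, $\dim Q=4$, and
$L=L^\perp=(x,y)_2/Q$. It follows that $F$ vanishes on
$(x,y)_2\cdot(x,y)_2=\langle x^2,xy,y^2\rangle S_2$, so
\[
Q=\langle x^2,\ xy,\ y^2,\ xf+yg\rangle,\qquad f,g\in\K[z,w]_1 .
\]
Let $J$ be the ideal generated by $Q$. As a $\K[z,w]$-module, $S/J$ has
generators $1,x,y$ and the single relation $xf+yg$. It has projective
dimension one, hence depth one, and so $J$ is saturated.
\end{proof}

It remains to understand conics. Let $T=\K[x,y,z]$, let $W\subseteq T_2$ have
dimension $a$, and put $B=T/(W)$. Counting cubics, and identifying
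$\Tor_3^T(B,\K)$ with the shifted socle of $B$, we find that the type of $W$
is given by
\begin{equation}\label{conic}
b=3a-10+\dim B_3,\qquad c=\dim\Soc(B)_1=\dim\{\ell\in T_1\mid \ell T_1\subseteq W\}.
\end{equation}

\begin{lem}\label{conics}
If $a\ge4$, then $W$ has type $[420]$, $[430]$, $[441]$, $[550]$, $[551]$,
$[562]$ or $[683]$.
\end{lem}

\begin{proof}
Suppose $c\ge1$, say $W=xT_1\oplus W'$ with $W'\subseteq\K[y,z]_2$. Then $W'$
is spanned by one quadric, two coprime quadrics, two quadrics with a common
factor, or three quadrics. Accordingly $(\dim B_3,c)$ is $(2,1)$, $(0,1)$,
$(1,2)$ or $(0,3)$. This gives $[441]$, $[551]$, $[562]$ and $[683]$.

Suppose $c=0$, so $a\in\{4,5\}$. If $B_3=0$ we get $[420]$ or $[550]$.
Otherwise, each nonzero functional $\phi$ on $B_3$ defines a nonzero map
$B_1\to B_2^*$. As $\dim B_2\le2$, its kernel contains some $\ell\ne0$, and
then its image annihilates $\ell B_1$. Since $c=0$ we have $\ell B_1\ne0$, so
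the map is not onto. Hence $a=4$ and the map has rank one. So $\phi$ kills the
multiples of two independent linear forms, which means that it is a multiple
of evaluation at a point of $\p^2$. A sum of evaluations at two distinct
points gives a map of rank two. Therefore $\dim B_3=1$, and the type is
$[430]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sixteen}]
Let $F$ be the functional defining $I$, so $I_2=Q_F$.

\smallskip\noindent
(1) \emph{The case $a\ge4$.}
If $I_2$ is spanned by a regular sequence, the type is $[400]$. Otherwise
$I_2=J_2$ with $J$ saturated, by Proposition~\ref{key}. A linear form
$\ell\in J$ has $\ell S_1\subseteq Q_F$, so it lies in $I_1=0$. Thus $J$ is
nondegenerate and has the type of $I$. Reduce modulo a linear nonzerodivisor
on $S/J$ and apply Lemma~\ref{conics}.

\smallskip\noindent
(2) \emph{The case $a\le3$.}
For $a\le1$ we get $[000]$ and $[100]$. Let $a\ge2$. If the quadrics have a
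common linear factor, their syzygies are the Koszul syzygies of $a$ linear
forms, giving $[210]$ and $[331]$. If not, $I_2$ contains two coprime quadrics
$q_1,q_2$. For $a=2$ the type is $[200]$. For $a=3$, a linear syzygy is
determined by its coefficient on the third quadric $q_3$, which lies in
$(q_1,q_2):q_3$. By unmixedness this ideal has codimension two, so $b\le2$.
Then $c=0$, as in \cite{SSY}: a nontrivial linear relation
$\ell_1\sigma_1+\ell_2\sigma_2=0$ between independent linear syzygies would
make $\sigma_1/\ell_2$ a constant relation among the $q_i$. This leaves
$[300]$, $[310]$ and $[320]$.

\smallskip\noindent
(3) \emph{Existence.}
The ideal $(x^2,y^2,z^2,w^2)$ has type $[400]$. The ideal
$(xy,xz,yz,x^2-y^2,x^2-z^2,w^3)$ defines the tensor product of Gorenstein
algebras with Hilbert functions $(1,3,1)$ and $(1,1,1)$, and has type $[550]$
by \eqref{conic}. Again by \eqref{conic}, each of the other fourteen types is
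the type of a space $W\subseteq T_2$ spanned by monomials:
\[
\begin{array}{c|l|c@{\qquad\qquad}c|l|c}
\text{type}&W&\dim B_3&\text{type}&W&\dim B_3\\ \hline
{[000]}&0&10&[331]&x^2,xy,xz&4\\
{[100]}&x^2&7&[420]&x^2,xy,y^2,z^2&0\\
{[200]}&x^2,y^2&4&[430]&x^2,y^2,xz,yz&1\\
{[210]}&x^2,xy&5&[441]&x^2,xy,xz,y^2&2\\
{[300]}&x^2,y^2,z^2&1&[551]&x^2,xy,xz,y^2,z^2&0\\
{[310]}&x^2,xy,z^2&2&[562]&x^2,xy,xz,y^2,yz&1\\
{[320]}&x^2,xy,y^2&3&[683]&T_2&0
\end{array}
\]
We lift $W$ to a set of points by the method of Hartshorne \cite{H}. Write
$x_1,x_2,x_3$ for $x,y,z$, fix $\mu\in\K\setminus\{0,1\}$, and work in the
chart $w=1$. To each monomial $m\in T_2$ attach a quadric $\tilde m$ and a
point $p_m$:
\[
\tilde m=x_ix_j,\ \ p_m=e_i+e_j\ \ \text{ if }m=x_ix_j,\ i\ne j;
\qquad
\tilde m=x_i(x_i-w),\ \ p_m=\mu e_i\ \ \text{ if }m=x_i^2 .
\]
Among the ten points $0,e_1,e_2,e_3,p_m$, the quadric $\tilde m$ is nonzero
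only at $p_m$. The first four points span $\p^3$, so all ten impose
independent conditions on quadrics. Delete the $p_m$ with $m\in W$, and call
the remaining set $\Gamma$. Then $(I_\Gamma)_2$ is spanned by the $\tilde m$
with $m\in W$. Reducing modulo the nonzerodivisor $w$ shows that $I_\Gamma$
has the type of $W$.

Put $F(f)=\sum_{p\in\Gamma}f(p)$. Since $S_2\to\K^\Gamma$ is onto,
$Q_F=(I_\Gamma)_2$. If a linear form $\ell$ satisfies $F(\ell S_3)=0$, then
$\ell^2\in Q_F$ vanishes on $\Gamma$, so $\ell=0$. Hence $F$ defines a
nondegenerate Gorenstein ideal with the type of $W$.
\end{proof}

\section{Deviation two}\label{dev}
By \eqref{shape}, type $[420]$ has six generators, two more than its
codimension. This is the only case in which smoothness is used. As in
\cite{SSY}, we look for a singular point where the matrix $M$ vanishes. A
degree count produces one without any structure theorem.

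\begin{prop}
An irreducible nondegenerate threefold $X\subseteq\p^7$ with the betti table
\eqref{shape} of type $[420]$ has a singular point.
\end{prop}

\begin{proof}
The table gives $\deg X=16$. By Lemma~\ref{first}, we may take three of the
six generators of $I_X$ to be the minors of a $2\times3$ matrix $M$ of linear
forms.

Suppose $M$ is nonzero at every point of $X$. Then it has rank one on $X$, so
its entries define a morphism from $X$ to the Segre variety
$\p^1\times\p^2\subseteq\p^5$. The hyperplane class of $X$ is $D_1+D_2$, where
$D_i$ is the pullback of the hyperplane class of $\p^i$. Since
$D_1^2=D_2^3=0$,
\[
16=(D_1+D_2)^3=3\,D_1D_2^2,
\]
which is impossible. So $M$ vanishes at some $p\in X$. The three minors have
zero differential at $p$, so the Jacobian matrix of the six generators has
rank at most three there. As $X$ has codimension four, $p$ is singular.
\end{proof}

This completes the proof of Theorem~\ref{eight}.

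\medskip
\noindent{\bf Remarks and a question}:
\begin{enumerate}
\item Betti numbers are unchanged by field extension, and the Artinian
examples need only one element $\mu\ne0,1$. So Theorem~\ref{sixteen} holds
over every field with more than two elements.
\item Lemmas~\ref{second} and~\ref{first} do not involve the dimension or the
Gorenstein property. Of the types in Table~\ref{T2}, only $[420]$ can belong
to a nondegenerate prime ideal.
\item For which functionals $F$ on quartics in five variables is $Q_F$ the
degree two part of a saturated ideal? For those, the linear strand in
codimension five reduces to that of a system of quadrics in $\p^3$.
\end{enumerate}

\end{document}
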